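\documentclass[draftcls,onecolumn,a4paper]{IEEEtran}

\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\tr}{Tr}
\newcommand{\bs}{\boldsymbol}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\herm}{{\sf H}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}

\begin{document}

\title{A Short Proof of the Concentration of \\ Large Toeplitz Covariance Estimators \\ with Application to an Exact Deviation Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This article gives a short and elementary proof of the spectral norm concentration inequalities of Vinogradova, Couillet, and Hachem for the biased and unbiased estimators of a Toeplitz covariance matrix. Both inequalities, with their original constants, follow from one finite-sample bound, which needs only discrete Fourier inversion and the power series of the logarithm. The same argument handles a rank-one signal added to the data. In that model the original bound is recovered for the unbiased estimator, while the one stated for the biased estimator is shown to be false in general and is corrected. As an application, the exact large deviation rate of the unbiased estimator is found. It contains no logarithmic factor.
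\end{abstract}

\section{Introduction}

Let the rows of $V_T\in\C^{N\times T}$ be $N$ independent records, of length $T$, of a centered circular Gaussian stationary process. Their common covariance matrix $R_T$ is Toeplitz. It is therefore natural to estimate it by summing the sample covariance matrix along each diagonal. Dividing the $k$-th sum by $T$ gives the biased estimator $\widehat R_T^b$, and dividing it by $T-|k|$ gives the unbiased estimator $\widehat R_T^u$.

The main result of Vinogradova, Couillet, and Hachem \cite[Theorems 1 and 2]{VCH} concerns summable covariances and $N$ proportional to $T$. It bounds the probability of a fixed error in spectral norm by $\exp(-aT)$ for $\widehat R_T^b$ and by $\exp(-a'T/\log T)$ for $\widehat R_T^u$, with asymptotically explicit $a$ and $a'$. The proof dominates the error by the supremum of a trigonometric polynomial, introduces a grid of about $T^\beta$ frequencies with $\beta>2$, and controls three resulting terms. This is done separately for each estimator and takes twelve lemmas. Three more lemmas treat an additive signal. Tian and Yao \cite{TY} follow the same scheme under long range dependence, and the splitting into noise, cross, and signal terms is still used in \cite{TJPO}.

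Shorter arguments are known for bounds with unspecified constants. Kabanava and Rauhut \cite{KR} allow general diagonal weights and non-Gaussian data. They combine a sampling inequality for trigonometric polynomials, a Hanson--Wright inequality, and the moment characterization of sub-gamma variables. Eldar, Li, Musco, and Musco \cite{ELMM} use a net of frequencies and concentration of quadratic forms. Closest to our argument, Chen, Chi, and Goldsmith \cite[Appendix G]{CCG} embed the diagonal average of a single random rank-one matrix in a circulant matrix and apply a tail inequality for quadratic forms to its eigenvalues. These results do not give the exponents of \cite{VCH}.

Our contribution is a single proof of both inequalities of \cite{VCH}, constants included, that quotes no concentration theorem. It has two steps. The first is the circulant device of \cite{CCG}, which bounds the error by the largest of $2T$ quadratic forms, with no remainder and no constant factor. The second is to bound each form through its Frobenius norm \emph{alone}, by comparison with a form of rank one. No separate estimate of a spectral norm or of a third moment is then needed, and the two estimators differ only in the value of one number. We make no claim of novelty for either step taken by itself. An additive signal requires no new lemma, because a rotation confines it to one row of the data.

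Section~\ref{sec-main} contains the whole proof of the main result. The other two sections are complements. Section~\ref{sec-signal} proves the unbiased half of \cite[Theorem 3]{VCH} and corrects its biased half, and Section~\ref{sec-rate} removes the factor $\log T$.

{\it Notations:} We write $\|\cdot\|$ for the spectral or Euclidean norm, $\|\cdot\|_F$ for the Frobenius norm, $(\cdot)^\herm$ for the conjugate transpose, and $\imath=\sqrt{-1}$. Indices start at $0$. Given $(x_k)_{|k|<T}$, the $T\times T$ matrix with $(i,j)$ entry $x_{j-i}$ is denoted by $\mathcal T(x_k)$. For $\xi\ge0$ and $|\tau|<1$, set
\[
I(\xi)\triangleq\xi-\log(1+\xi),\qquad
\psi(\tau)\triangleq-\tau-\log(1-\tau)=\sum_{m\ge2}\frac{\tau^m}{m}.
\]

\section{Concentration of the covariance matrix estimators}
\label{sec-main}

\subsection{Model, assumptions, and statements}

Fix a sequence $(r_k)_{k\in\Z}$ such that every $R_T=\mathcal T(r_k)$ is Hermitian nonnegative. The data are
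\[
V_T=[v_{n,t}]=W_TR_T^{1/2},
\]
the entries of $W_T\in\C^{N\times T}$ being independent $\CN(0,1)$ variables. In other words, the rows of $V_T$ are $v_0^\herm,\dots,v_{N-1}^\herm$ with $v_n\sim\CN(0,R_T)$ independent. The hypotheses are those of \cite{VCH}.

\begin{assumption}\label{a1}
$\sum_k|r_k|<\infty$ and $r_0\ne0$.
\end{assumption}
\begin{assumption}\label{a2}
$N=N(T)$ satisfies $N/T\to c\in(0,\infty)$ as $T\to\infty$.
\end{assumption}

Put $\bs\Upsilon(\lambda)\triangleq\sum_kr_ke^{-\imath k\lambda}$ and $M\triangleq\sup_\lambda|\bs\Upsilon(\lambda)|\in(0,\infty)$. We have $\|R_T\|\le M$, because
$z^\herm R_Tz=\frac1{2\pi}\int_0^{2\pi}\bs\Upsilon(\lambda)\,|\sum_jz_je^{\imath j\lambda}|^2\,d\lambda$.

The two estimators correspond to the weights
\[
\omega_k=\frac1T\quad\text{(biased)},\qquad
\omega_k=\frac1{T-|k|}\quad\text{(unbiased)}.
\]
For either choice, define a linear map on Hermitian matrices by
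\[
\Phi(X)\triangleq\mathcal T(x_k),\qquad x_k=\omega_k\sum_{j-i=k}X_{i,j}.
\]
The estimator is $\widehat R_T\triangleq\Phi(S_T)$, where $S_T\triangleq N^{-1}V_T^\herm V_T=N^{-1}\sum_nv_nv_n^\herm$. Its $k$-th diagonal thus carries the value $\frac{\omega_k}N\sum_{n,t}v_{n,t+k}v_{n,t}^*$. We write $\widehat R_T^b$ or $\widehat R_T^u$ when the choice of weights matters.

\begin{theorem}[{\cite[Theorem 1]{VCH}}]\label{th-b}
Under Assumptions~\ref{a1} and \ref{a2}, for each fixed $x>0$,
\begin{equation}\label{eq-b}
\PP\bigl[\|\widehat R_T^b-R_T\|>x\bigr]\le\exp\bigl(-cT\,(I(x/M)+o(1))\bigr).
\end{equation}
\end{theorem}

\begin{theorem}[{\cite[Theorem 2]{VCH}}]\label{th-u}
Under Assumptions~\ref{a1} and \ref{a2}, for each fixed $x>0$,
\[
\PP\bigl[\|\widehat R_T^u-R_T\|>x\bigr]\le\exp\Bigl(-\frac{cTx^2}{4M^2\log T}(1+o(1))\Bigr).
\]
\end{theorem}

\subsection{Two basic facts}

For $\ell=0,\dots,2T-1$, let $\lambda_\ell=\pi\ell/T$ and consider the Hermitian matrix
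\[
A_\ell\triangleq\bigl[\omega_{j-i}\,e^{\imath(j-i)\lambda_\ell}\bigr]_{0\le i,j<T}.
\]
These matrices all have the same Frobenius norm $\kappa$, given by
\begin{equation}\label{eq-kappa}
\kappa^2=\sum_{|k|<T}(T-|k|)\,\omega_k^2=
\begin{cases}
1&\text{(biased)},\\
2\log T+O(1)&\text{(unbiased)}.
\end{cases}
\end{equation}
Such matrices, and this harmonic sum, already appear in \cite{VCH,KR,ELMM}. The first lemma is circulant embedding, written as an identity.

\begin{lemma}\label{lm-dft}
For each unit vector $z\in\C^T$ there is a probability vector $(q_\ell)_{0\le\ell<2T}$ such that, for all Hermitian $X$,
\begin{equation}\label{eq-convex}
z^\herm\Phi(X)z=\sum_\ell q_\ell\tr(A_\ell X).
\end{equation}
In particular, $\|\Phi(X)\|\le\max_\ell|\tr(A_\ell X)|$.
\end{lemma}

\begin{proof}
We have $\tr(A_\ell X)=\sum_{|k|<T}x_ke^{-\imath k\lambda_\ell}$. The lags $k$ are distinct modulo $2T$, so Fourier inversion gives $x_k=\frac1{2T}\sum_\ell\tr(A_\ell X)e^{\imath k\lambda_\ell}$. Substituting this in $z^\herm\Phi(X)z=\sum_{i,j}z_i^*z_jx_{j-i}$ yields \eqref{eq-convex} with $q_\ell=\frac1{2T}|\sum_jz_je^{\imath j\lambda_\ell}|^2$. These numbers sum to one by Parseval's identity. The last claim follows since $\Phi(X)$ is Hermitian.
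\end{proof}

The second lemma says that, for a given Frobenius norm, rank one is the worst case. The series expansion in its proof is standard (see \cite{LM}), and related extremal results for tail probabilities are in \cite{Hal}. We sum the series exactly, since the customary Bernstein-type bound on it would lose the exponent in \eqref{eq-b}.

\begin{lemma}\label{lm-mgf}
If $y\sim\CN(0,C)$ and $A$ is Hermitian with $\|C\|\,\|A\|_F\le\tau<1$, then
\[
\log\E\exp\bigl(y^\herm Ay-\tr(AC)\bigr)\le\psi(\tau).
\]
\end{lemma}

\begin{proof}
The eigenvalues $\sigma_t$ of $C^{1/2}AC^{1/2}$ satisfy $\sum_t\sigma_t^2\le\|C\|^2\|A\|_F^2\le\tau^2$. Hence $|\sigma_t|\le\tau$, and $\sum_t|\sigma_t|^m\le\tau^m$ for all $m\ge2$. The variable $y^\herm Ay-\tr(AC)$ has the law of $\sum_t\sigma_t(|w_t|^2-1)$ with $w_t\sim\CN(0,1)$ independent. Since $\E e^{\sigma|w_t|^2}=1/(1-\sigma)$ for $\sigma<1$, the quantity to be bounded equals
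\[
\sum_t\psi(\sigma_t)=\sum_{m\ge2}\frac1m\sum_t\sigma_t^m\le\sum_{m\ge2}\frac{\tau^m}m=\psi(\tau).\qedhere
\]
\end{proof}

\subsection{Both estimators: proof of Theorems \ref{th-b} and \ref{th-u}}

Let $A\ne0$ be Hermitian, let $\xi>0$, and put $\tau=\xi/(1+\xi)$. Apply Lemma~\ref{lm-mgf} to each $v_n$ with the matrices $\pm\tau A/(M\|A\|_F)$. By independence and Markov's inequality,
\begin{equation}\label{eq-chernoff}
\PP\bigl[\,|\tr(A(S_T-R_T))|>\xi M\|A\|_F\bigr]\le2e^{-N(\tau\xi-\psi(\tau))}=2e^{-NI(\xi)}.
\end{equation}
Now $\widehat R_T-\E\widehat R_T=\Phi(S_T-R_T)$. Lemma~\ref{lm-dft} and a union bound over the $2T$ matrices $A_\ell$ therefore give, for all $N$, $T$, and $x>0$,
\begin{equation}\label{eq-master}
\PP\bigl[\|\widehat R_T-\E\widehat R_T\|>x\bigr]\le4T\exp\Bigl(-N\,I\Bigl(\frac x{\kappa M}\Bigr)\Bigr).
\end{equation}

In the biased case $\kappa=1$ and $R_T-\E\widehat R_T^b=\mathcal T(|k|r_k/T)$. Summing the norms of the diagonals and using dominated convergence, we get
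\[
\|R_T-\E\widehat R_T^b\|\le\delta_T\triangleq\sum_{|k|<T}\frac{|k|}T|r_k|\longrightarrow0.
\]
Theorem~\ref{th-b} follows from \eqref{eq-master} at $x-\delta_T$, since $I$ is continuous, $N\sim cT$, and $\log(4T)=o(T)$.

In the unbiased case $\E\widehat R_T^u=R_T$ and $\kappa^2\sim2\log T$. Since $I(\xi)\sim\xi^2/2$ as $\xi\to0$,
\[
N\,I\Bigl(\frac x{\kappa M}\Bigr)-\log(4T)\sim\frac{cTx^2}{4M^2\log T},
\]
so \eqref{eq-master} gives Theorem~\ref{th-u}. \hfill$\square$

\section{The estimators in the ``Signal plus Noise'' model}
\label{sec-signal}

\subsection{Model, assumptions, and statements}

The observation is now $Y_T=\bs h_T\bs s_T^\herm\Gamma_T^{1/2}+V_T$, with the following hypothesis from \cite{VCH}.

\begin{assumption}\label{a3}
The vector $\bs s_T\sim\CN(0,I_T)$ is independent of $W_T$. The vector $\bs h_T\in\C^N$ and the Hermitian nonnegative matrix $\Gamma_T$ are deterministic, with norms bounded in $T$.
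\end{assumption}

Let $p\triangleq\sup_T\|\bs h_T\|^2\|\Gamma_T\|$. We denote $\Phi(N^{-1}Y_T^\herm Y_T)$ by $\widehat R_T^{bp}$ or $\widehat R_T^{up}$ according to the weights.

\begin{theorem}\label{th-p}
Under Assumptions~\ref{a1}--\ref{a3}, for each fixed $x>0$,
\begin{align}
\PP\bigl[\|\widehat R_T^{up}-R_T\|>x\bigr]&\le\exp\Bigl(-\frac{cTx^2}{4M^2\log T}(1+o(1))\Bigr),\label{eq-up}\\
\PP\bigl[\|\widehat R_T^{bp}-R_T\|>x\bigr]&\le\exp\bigl(-cT\,(J(x)+o(1))\bigr),\label{eq-bp}
\end{align}
where $J(x)>0$ is given by
\[
J(x)=\begin{cases}
I(x/M)&\text{if }px\le M^2,\\[2pt]
\dfrac{M+x}{M+p}-\log\Bigl(1+\dfrac Mp\Bigr)&\text{if }px>M^2.
\end{cases}
\]
\end{theorem}

\begin{remark}\label{rk}
Inequality \eqref{eq-up} is the half of \cite[Theorem 3]{VCH} that is proved there. The other half, whose proof is omitted there, asserts \eqref{eq-bp} with $I(x/M)$ in place of $J(x)$ for all $p$ and $x$. We obtain it only for $px\le M^2$. Some restriction is necessary, as the counterexample in the Appendix shows. The almost sure consistency of both estimators is unaffected, by Theorem~\ref{th-p} and the Borel--Cantelli lemma.
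\end{remark}

\subsection{Proof of Theorem \ref{th-p}}

Choose a unitary $U$ with $U\bs h_T=(\|\bs h_T\|,0,\dots,0)^{\sf T}$, and let $y_n^\herm$ be the rows of $UY_T$. Since $UW_T$ has the law of $W_T$ and is independent of $\bs s_T$, the $y_n$ are independent, and
\begin{equation}\label{eq-rows}
Y_T^\herm Y_T=\sum_ny_ny_n^\herm,\qquad
y_0\sim\CN(0,R_T+\|\bs h_T\|^2\Gamma_T),\qquad
y_n\sim\CN(0,R_T)\quad(n\ge1).
\end{equation}
The signal adds $\Phi(\|\bs h_T\|^2\Gamma_T/N)$ to the mean of the estimator. By Lemma~\ref{lm-dft} and the Cauchy--Schwarz inequality, this matrix has norm at most $\kappa p\sqrt T/N\to0$. Thus $\epsilon_T\triangleq\|\E\widehat R-R_T\|\to0$, where $\widehat R$ stands for $\widehat R_T^{bp}$ or $\widehat R_T^{up}$.

Let $0\le\tau<M/(M+p)$ and apply Lemma~\ref{lm-mgf} with the matrices $\pm\tau A_\ell/(\kappa M)$. It gives the bound $\psi(\tau(M+p)/M)$ for $y_0$, and $\psi(\tau)\ge0$ for each other row. Markov's inequality, Lemma~\ref{lm-dft}, and the union bound now yield
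\begin{equation}\label{eq-master-p}
\PP\bigl[\|\widehat R-R_T\|>x\bigr]\le
4T\exp\Bigl(-N\Bigl[\frac{\tau(x-\epsilon_T)}{\kappa M}-\psi(\tau)\Bigr]+\psi\Bigl(\tau\frac{M+p}M\Bigr)\Bigr).
\end{equation}

In the unbiased case take $\tau=x/(\kappa M)$, which tends to zero and is therefore admissible for large $T$. The last term of \eqref{eq-master-p} tends to zero, and the square bracket is equivalent to $\tau^2/2\sim x^2/(4M^2\log T)$. This proves \eqref{eq-up}.

In the biased case keep $\tau$ fixed. Then
\[
\limsup_{T\to\infty}\frac1N\log\PP\bigl[\|\widehat R_T^{bp}-R_T\|>x\bigr]\le-\Bigl(\frac{\tau x}M-\psi(\tau)\Bigr).
\]
The function $\tau x/M-\psi(\tau)$ vanishes at $0$ and is strictly increasing on $[0,x/(M+x)]$. Let $\tau$ increase to the smaller of $x/(M+x)$ and $M/(M+p)$, which is the former exactly when $px\le M^2$. The limit of the function is $J(x)$. This proves \eqref{eq-bp} and $J(x)>0$. \hfill$\square$

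\section{Application to the exact rate of the unbiased estimator}
\label{sec-rate}

We return to pure noise. The simulations in \cite{VCH} suggested that the speed $T/\log T$ of Theorem~\ref{th-u} is nearly optimal. In fact the unbiased estimator also satisfies \eqref{eq-b}, and does so with equality.

\begin{theorem}\label{th-rate}
Under Assumptions~\ref{a1} and \ref{a2}, for each fixed $x>0$,
\[
\lim_{T\to\infty}\frac1T\log\PP\bigl[\|\widehat R_T^u-R_T\|>x\bigr]=-c\,I(x/M).
\]
\end{theorem}

The reason is that the convex combinations of the $A_\ell$ occurring in \eqref{eq-convex} have Frobenius norm at most one. We approximate them by averages of few terms, which is Maurey's empirical method \cite{Pis}.

\begin{proof}
{\it Upper bound.} Let $m=\lceil\sqrt T\rceil$ and $\rho=(1+\kappa^2/m)^{1/2}$, so that $\rho\to1$ by \eqref{eq-kappa}. Let $\mathcal A$ be the set of all averages $(A_{\ell_1}+\dots+A_{\ell_m})/m$. It has at most $(2T)^m=e^{o(T)}$ elements, all of trace one and hence nonzero. By \eqref{eq-chernoff}, the event
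\begin{equation}\label{eq-good}
|\tr(A(S_T-R_T))|\le\frac x\rho\|A\|_F\quad\text{for all }A\in\mathcal A
\end{equation}
fails with probability at most $2(2T)^me^{-NI(x/(\rho M))}$. It therefore suffices to show that \eqref{eq-good} implies $\|\widehat R_T^u-R_T\|\le x$.

Fix a unit vector $z$, take $(q_\ell)$ from Lemma~\ref{lm-dft}, and put $B=\sum_\ell q_\ell A_\ell$. With the unbiased weights, $\Phi$ replaces the entries of each diagonal by their mean, so it does not increase the Frobenius norm. By \eqref{eq-convex} with $X=B$, we get $\|B\|_F^2=z^\herm\Phi(B)z\le\|B\|_F$, that is, $\|B\|_F\le1$.

Draw $\ell_1,\dots,\ell_m$ independently with law $(q_\ell)$, and let $A\in\mathcal A$ be the corresponding average. Writing $\E_q$ for the expectation over these indices only, we have
\[
\E_qA=B,\qquad\E_q\|A\|_F^2=\|B\|_F^2+\frac{\kappa^2-\|B\|_F^2}m\le\rho^2.
\]
On the event \eqref{eq-good}, identity \eqref{eq-convex} then gives
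\[
|z^\herm(\widehat R_T^u-R_T)z|=|\E_q\tr(A(S_T-R_T))|\le\frac x\rho\,\E_q\|A\|_F\le x.
\]
Since $z$ was arbitrary, the upper bound follows.

{\it Lower bound.} Choose $\lambda$ with $|\bs\Upsilon(\lambda)|=M$, and let $d=T^{-1/2}(e^{-\imath t\lambda})_{0\le t<T}$. The nonnegative numbers
\[
\mu_T\triangleq d^\herm R_Td=\sum_{|k|<T}\Bigl(1-\frac{|k|}T\Bigr)r_ke^{-\imath k\lambda}
\]
converge to $\bs\Upsilon(\lambda)$, which therefore equals $M$. The value $d^\herm Xd$ depends only on the diagonal sums of $X$, and $\Phi$ preserves these sums. Hence $d^\herm\widehat R_T^ud=d^\herm S_Td=\mu_TG_N$, where $G_N$ is the mean of $N$ independent standard exponential variables. For any $\xi>x/M$ and all large $T$, it follows that
\[
\PP\bigl[\|\widehat R_T^u-R_T\|>x\bigr]\ge\PP[G_N>1+\xi].
\]
Cram\'er's theorem \cite[Theorem 2.2.3]{DZ} for the exponential law states that $N^{-1}\log\PP[G_N>1+\xi]\to-I(\xi)$ for every $\xi>0$. Letting $\xi$ decrease to $x/M$ completes the proof.
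\end{proof}

\appendix[Counterexample for Remark \ref{rk}]

Take $R_T=\Gamma_T=I_T$ and $\|\bs h_T\|^2=p$, so that $M=1$. Let $z=T^{-1/2}(1,\dots,1)^{\sf T}$. With the biased weights,
\[
z^\herm\Phi(X)z=\tr(FX),\qquad F\triangleq\Bigl[\frac{T-|i-j|}{T^2}\Bigr]_{0\le i,j<T}.
\]
The matrix $F$ is nonnegative, because $T^2F$ is the Gram matrix of the indicators of the sets $\{i,\dots,i+T-1\}$. Its largest eigenvalue is at least $z^\herm Fz=(2T^2+1)/(3T^2)\ge2/3$. Let $f$ be a unit eigenvector for that eigenvalue. By \eqref{eq-rows},
\[
z^\herm\widehat R_T^{bp}z=\frac1N\sum_ny_n^\herm Fy_n\ge\frac2{3N}|f^\herm y_0|^2,
\]
and $|f^\herm y_0|^2$ is exponential with mean $1+p$. Consequently, for all $N$ and $T$,
\[
\PP\bigl[\|\widehat R_T^{bp}-R_T\|>x\bigr]\ge\exp\Bigl(-\frac{3N(1+x)}{2(1+p)}\Bigr).
\]
For $x=1$ and $p=11$ the right-hand side is $e^{-N/4}$. The first inequality of \cite[Theorem 3]{VCH} would bound the same probability above by $e^{-N(1-\log2+o(1))}$. This is impossible, since $1-\log2>0.3$.

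\end{document}
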